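# OPTIMAL RATES FOR MEANS ON MANIFOLDS, AND THE CHOICE BETWEEN INTRINSIC AND EXTRINSIC MEANS

Claude

*Autonomous unpublished manuscript*

This article determines how accurately the location of a distribution on a closed manifold $M$ can be estimated when both the notion of mean and the estimator may be chosen freely. The rates depend only on the least $k$ for which $\pi_k(M)\neq0$. Averaged over a nonparametric prior, the smallest attainable probability of an error exceeding a small fixed size is of order $n^{-(k+1)/2}$. The smallest mean squared error is of order $1/n$ if $M$ is simply connected, and $(\log n)/n$ otherwise. Means attaining these rates are constructed on every $M$. The intrinsic mean attains them on no closed Riemannian manifold: for every estimator both risks are at least of order $n^{-1/2}$, even among distributions of arbitrarily small variance. On spheres, axial spaces and planar shape spaces the classical extrinsic means are optimal under standard priors. They are the only invariant Fréchet means on these spaces with mean squared error $o(n^{-1/2})$.

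**1. Introduction.** Nonparametric inference for location on a manifold rests on two parallel theories, developed by Bhattacharya and Patrangenaru [4, 5]. The *intrinsic mean* minimizes the expected squared geodesic distance. The *extrinsic mean* is the projection onto the manifold of the Euclidean mean under an embedding. Each theory excludes some distributions, notably those with nonunique means, and each deteriorates near the excluded set. Later work has weakened the hypotheses of the intrinsic central limit theorem [16] and has found slower, "smeary" rates [11].

These results concern one mean and one distribution at a time, and they leave three basic questions open. How far can the exceptional distributions be avoided by a better definition of the mean? Is there a statistical reason to prefer intrinsic or extrinsic means? Which embedding should be used? In [5] the last two choices are made on grounds of computation and equivariance. The present article answers all three questions in terms of risk.

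We call a functional $T$ a *mean* if $T(Q)\to x$ as $Q\to\delta_x$, and impose nothing else. On a closed manifold the worst-case risk of every mean stays bounded away from zero (Theorem 2.1), so worst-case risk cannot rank them. We measure instead how large the set of distributions is for which $n$ observations do not suffice. Size is measured by a nonparametric prior, such as a Dirichlet process or a prior on positive densities. We also study the risk averaged over that prior.

The closest earlier work is of three kinds.

- Topology is known to obstruct continuous averaging [6, 8, 23].
- Ellis [9, 10] bounded from below the dimension of the set of discontinuities of data maps, including measures of location for directions and axes. His results concern data sets of fixed size and do not give rates of estimation.
- Hundrieser, Eltzner and Huckemann [18] showed that a Fréchet mean cannot be estimated uniformly near a distribution at which it is not unique. The density of such distributions is studied in [17].

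As far as we know, the rates and the characterization obtained here are new.

The main results are as follows. Let $k$ be the least $i\geq1$ with $\pi_i(M)\neq0$, and put

$$e_n=(\log n)/n\quad\text{if }k=1,\qquad e_n=1/n\quad\text{if }k\geq2.\tag{1.1}$$

Section 2 treats an arbitrary mean and an arbitrary estimator. The distributions for which the estimator is unreliable have prior probability at least $cn^{-(k+1)/2}$, and the average mean squared error is at least $ce_n$ (Theorem 2.1). For the second bound we show that the risk dominates a Ginzburg–Landau energy. The logarithm is that of a vortex [3], and we extract it by Lipschitz truncation [1].

Section 3 constructs means that attain both bounds (Theorem 3.1), with confidence balls valid for every distribution and sample size. The construction is a variant of the projections of Federer and Fleming [12] and Hardt and Lin [15]. It also gives a statement free of priors. If the mean may depend on a random seed, as in replicable learning [19], then mean squared error $O(1/n)$ uniformly over all distributions is possible exactly when $M$ is simply connected (Corollary 3.1).

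Section 4 proves that on every closed Riemannian manifold the intrinsic mean has risk at least $cn^{-1/2}$ (Theorem 4.1). Section 5 shows that the directional mean and the Veronese–Whitney means are optimal (Theorem 5.1), and that every other invariant Fréchet mean on these spaces has risk at least $cn^{-1/2}$ (Theorem 5.2). Both sections use an argument with second-order jets borrowed from Kuiper's theory of tight immersions [21]. Section 6 lists the consequences for the sample spaces of [5].

**2. A lower bound for arbitrary means and estimators.** Throughout, $M$ is a compact connected smooth Riemannian manifold without boundary, of dimension $d\geq1$. Its geodesic distance is $\rho_g$ and its normalized volume is $\mathrm{vol}$. Since $H_d(M;\mathbb Z_2)\neq0$, the Hurewicz theorem gives $1\le k\le d$.

Fix a smooth embedding $M\subset\mathbb R^N$. Errors are measured by $|x-y|$, which is comparable to $\rho_g(x,y)$. Choose $\tau>0$ so that the nearest-point projection $P$ onto $M$ is defined, smooth and Lipschitz on the closed $\tau$-neighborhood of $M$. Let $\mathcal P$ be the set of probability measures on $M$, with the Wasserstein distance $W$ of order one. Write

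$$m(Q)=\int y\,Q(dy),\qquad V(Q)=\int|y-m(Q)|^2\,Q(dy).$$

Positive constants $c,C$ may change from line to line. They never depend on $n$ or on the estimator.

DEFINITION 2.1. A *mean* is a Borel map $T:\mathcal P\to M$ such that $T(Q_i)\to x$ whenever $Q_i\to\delta_x$. A *loss* is a continuous function $\rho$ on $M\times M$ with $\rho(x,y)>\rho(y,y)$ for $x\neq y$. Its Fréchet function is $F_Q(x)=\int\rho(x,y)Q(dy)$, and the *mean set* $\mathcal C(Q)$ is the set of minimizers of $F_Q$. A *Fréchet mean* is a Borel selection from $\mathcal C(Q)$.

Mean sets are upper semicontinuous: an open set containing $\mathcal C(Q)$ contains $\mathcal C(Q')$ for all $Q'$ near $Q$. Hence every Fréchet mean is a mean. The losses $\rho_g^2$ and $|x-y|^2$ give the intrinsic and extrinsic means.

For a mean $T$ and a Borel estimator $t_n:M^n\to M$ based on $n$ i.i.d. observations, put

$$p_n(Q,\varepsilon)=Q^n\{|t_n-T(Q)|>\varepsilon\},\qquad r_n(Q)=E_Q|t_n-T(Q)|^2,$$

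and let $B_n(\varepsilon)=\{Q:p_n(Q,\varepsilon)>1/4\}$. For every prior $\Pi$ on $\mathcal P$,

$$\Pi(B_n(\varepsilon))\le4\int p_n(Q,\varepsilon)\,\Pi(dQ)\le4\varepsilon^{-2}\int r_n\,d\Pi.\tag{2.1}$$

The lower bounds require only that the prior charge all smooth finite-dimensional families, in the following sense. Let $I^r=[0,1]^r$.

DEFINITION 2.2. A prior $\Pi$ is *rich* if the following holds for every $r\geq1$, every continuous map $\theta\mapsto D_\theta$ from $I^r$ to $\mathcal P$, and every $\eta>0$. There are a random element $\omega$, a jointly measurable family $Q_{\theta,\omega}$ and constants $L\geq1$, $c_0>0$ such that

(R1) $W(Q_{\theta,\omega},D_\theta)\le\eta$;

(R2) $Q_{\theta',\omega}\le e^{L|\theta-\theta'|}Q_{\theta,\omega}$ for all $\theta,\theta'$;

(R3) $\Pi(A)\geq c_0E\,\mathrm{Leb}\{\theta:Q_{\theta,\omega}\in A\}$ for all Borel sets $A$.

PROPOSITION 2.1. *The following priors are rich:* (a) *the Dirichlet process* [13] *whose base measure $\Lambda$ has full support;* (b) *the logistic Gaussian prior, that is, the law of $Q[\zeta]\propto e^\zeta\,\mathrm{vol}$, where $\zeta$ is a centered Gaussian element of $C(M)$ with dense Cameron–Martin space $\mathcal H$.*

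PROOF. (a) Partition $M$ into Borel cells $A_1,\dots,A_J$, $J\geq2$, with nonempty interiors and diameters at most $\eta/4$. Choose $y_i\in A_i$ and a continuous partition of unity with $\varphi_i$ supported within $\eta/2$ of $y_i$. For any probabilities $Q_i$ on $A_i$, the measure $\sum_i(\int\varphi_i\,dD_\theta)Q_i$ is within $3\eta/4$ of $D_\theta$.

Approximate the weights $\int\varphi_i\,dD_\theta$ uniformly by a smooth map $w(\theta)$ into the open simplex. Let $\xi$ be uniform on a small ball about $0$ in the hyperplane $\sum\xi_i=0$. Let the $Q_i$ be Dirichlet processes with base measures $\Lambda|_{A_i}$, independent of each other and of $\xi$. Then

$$Q_{\theta,\omega}=\sum_i(w_i(\theta)+\xi_i)Q_i$$

satisfies (R1) and (R2). Under $\Pi$ one has $Q=\sum W_iQ_i$, where $(W_i)$ is an independent Dirichlet vector. For uniform $\theta$, the vector $w(\theta)+\xi$ has a bounded density supported in a compact subset of the open simplex. The Dirichlet density is bounded below there, which gives (R3).

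(b) Smoothing $D_\theta$ by the heat kernel gives positive, jointly continuous densities within $\eta/2$ of $D_\theta$. Approximate their logarithms uniformly by a smooth map $h(\theta)$ into a finite-dimensional subspace $\mathcal H_0\subset\mathcal H$. Write $\zeta=\zeta_0+\zeta_1$, where $\zeta_0$ is a nondegenerate Gaussian vector in $\mathcal H_0$ and $\zeta_1$ is centered Gaussian and independent of $\zeta_0$.

Let $\xi$ be uniform on a small ball about $0$ in $\mathcal H_0$. Let $\zeta_1'$ be $\zeta_1$ conditioned on a small ball about $0$ in $C(M)$, an event of positive probability. Then $Q_{\theta,\omega}=Q[h(\theta)+\xi+\zeta_1']$ satisfies (R1)–(R3), for the same reasons as in (a). $\square$

The next lemma combines Le Cam's two-point argument with the Cramér–Rao inequality. We fix $\omega$ and omit it from the notation.

LEMMA 2.1. *Assume* (R2).

(a) *If $|\theta-\theta'|\le1/(4L\sqrt n)$ and $Q_\theta,Q_{\theta'}\notin B_n(\varepsilon)$, then $|T(Q_\theta)-T(Q_{\theta'})|\le2\varepsilon$.*

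(b) *The map $U(\theta)=E_{Q_\theta}t_n\in\mathbb R^N$ is Lipschitz, and $\|\nabla U(\theta)\|^2\le4L^2n\,r_n(Q_\theta)$ almost everywhere.*

PROOF. If $L|\theta-\theta'|\le1$, then $|dQ_{\theta'}/dQ_\theta-1|\le2L|\theta-\theta'|$. Hence

$$\chi^2:=\int\Big(\frac{dQ_{\theta'}^n}{dQ_\theta^n}-1\Big)^2dQ_\theta^n\le\exp(4nL^2|\theta-\theta'|^2)-1.$$

In case (a) the total variation distance between $Q_\theta^n$ and $Q_{\theta'}^n$ is therefore less than $1/2$. So the events $\{|t_n-T(Q_\theta)|\le\varepsilon\}$ and $\{|t_n-T(Q_{\theta'})|\le\varepsilon\}$ intersect. For (b), note that

$$|U(\theta')-U(\theta)|=\Big|\int(t_n-T(Q_\theta))\Big(\frac{dQ_{\theta'}^n}{dQ_\theta^n}-1\Big)dQ_\theta^n\Big|\le(\chi^2\,r_n(Q_\theta))^{1/2},$$

and let $\theta'\to\theta$. $\square$

For the rest of this section let $r=k+1$, and fix a continuous map $f:\partial I^r\to M$ that is not null-homotopic.

LEMMA 2.2. *Let $0<b\le b_0\le1$, and let $u:I^r\to M$ be any map such that*

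$$|u(s)-f(\theta)|\le\tau\qquad\text{whenever }\theta\in\partial I^r,\ |s-\theta|\le b_0.\tag{2.2}$$

*Suppose $S\subset I^r$ is measurable and $|u(s)-u(s')|\le\tau$ for all $s,s'\in S$ with $|s-s'|\le b$. Then $\mathrm{Leb}(I^r\setminus S)\geq(b/(6\sqrt r))^r$.*

PROOF. Divide $I^r$ into cubes of side $h=1/\lceil3\sqrt r/b\rceil\geq b/(6\sqrt r)$. It suffices to show that $S$ misses one of them. Suppose not. For each vertex $v$ of the grid choose $s_v\in S$ with $|s_v-v|\le\sqrt r\,h$. Triangulate the grid without adding vertices, and let $\tilde u$ be the piecewise affine map with $\tilde u(v)=u(s_v)$.

If $\theta$ lies in a simplex and $v,v'$ are vertices of that simplex, then $|s_v-s_{v'}|\le b$ and $|s_v-\theta|\le b$. Thus $\tilde u$ stays within $\tau$ of $M$, and $|\tilde u-f|\le\tau$ on $\partial I^r$. The homotopy $P((1-t)f+t\tilde u)$ joins $f$ to the boundary values of $P\circ\tilde u$. As $P\circ\tilde u$ is continuous on all of $I^r$, the map $f$ is null-homotopic, a contradiction. $\square$

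THEOREM 2.1 (Lower bound for all means). *Let $T$ be a mean and $\Pi$ a rich prior. There are $c>0$ and $n_0$ such that, for all $n\geq n_0$ and all estimators,*

$$\Pi(B_n(\tau/2))\geq cn^{-(k+1)/2},\qquad\int r_n\,d\Pi\geq ce_n.$$

PROOF. Since $\mathcal P$ is convex, $\theta\mapsto\delta_{f(\theta)}$ extends to a continuous map $\theta\mapsto D_\theta$ on $I^r$. By compactness of $M$ there is $\eta>0$ such that $|T(Q)-x|\le\tau$ whenever $W(Q,\delta_x)\le2\eta$. Choose $b_0\le1$ so that $W(D_s,D_\theta)\le\eta$ for $|s-\theta|\le b_0$, and take the family of Definition 2.2. For each $\omega$, the map $u(\theta)=T(Q_{\theta,\omega})$ satisfies (2.2). By (R3), it is enough to prove both bounds for fixed $\omega$ and uniform $\theta$, with constants independent of $\omega$.

For the first bound take $S=\{\theta:Q_\theta\notin B_n(\tau/2)\}$ and $b=1/(4L\sqrt n)$. Lemmas 2.1(a) and 2.2 give $\mathrm{Leb}(I^r\setminus S)\geq cn^{-r/2}$ for large $n$.

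For the second bound put $R=\int r_n(Q_\theta)\,d\theta$. We may assume $R\le n^{-1/2}$. Let $H$ be the Hardy–Littlewood maximal function of $\|\nabla U\|1_{I^r}$. The $L^2$ maximal inequality and Lemma 2.1(b) give

$$\int H^2\le CnR.\tag{2.3}$$

We also use the standard pointwise inequality on a cube [14],

$$|U(s)-U(s')|\le C_1|s-s'|(H(s)+H(s')).$$

For $\lambda\geq\lambda_0:=\tau/(4C_1b_0)$, set

$$S=\{\theta:H(\theta)\le\lambda,\ r_n(Q_\theta)\le\tau^2/16\},\qquad b=\tau/(4C_1\lambda).$$

On $S$, Jensen's inequality gives $|U-u|\le\tau/4$. Hence $|u(s)-u(s')|\le\tau$ for $s,s'\in S$ with $|s-s'|\le b$. Lemma 2.2 and Markov's inequality yield

$$\mathrm{Leb}\{H>\lambda\}\geq c_1\lambda^{-r}-16R/\tau^2.$$

The right side is at least $c_1\lambda^{-r}/2$ for $\lambda_0\le\lambda\le c_2n^{1/(2r)}$. By (2.3),

$$CnR\geq\int_0^\infty2\lambda\,\mathrm{Leb}\{H>\lambda\}\,d\lambda\geq c_1\int_{\lambda_0}^{c_2n^{1/(2r)}}\lambda^{1-r}\,d\lambda.$$

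For large $n$ the last expression is at least $c\log n$ if $r=2$, and at least $c$ if $r\geq3$. $\square$

REMARK 2.1. Suppose a confidence region for $T(Q)$ contains an estimator $t_n$ and has coverage at least $1-\alpha$ for all $Q$, where $\alpha<1/4$. For $Q\in B_n(\varepsilon)$ its diameter then exceeds $\varepsilon$ with probability at least $1/4-\alpha$. Thus every lower bound on $\Pi(B_n(\varepsilon))$ in this article also bounds how often a valid confidence region must be large.

**3. Means attaining the lower bound and confidence regions for them.** Let $\hat Q_n$ be the empirical distribution. All our upper bounds come from the following lemma.

LEMMA 3.1. *Let $Z(Q)=\int z\,dQ$ for a bounded Borel vector-valued function $z$. Suppose a Borel function $\gamma:\mathcal P\to[0,\infty)$ satisfies*

$$\gamma(Q)\,|T(Q)-T(Q')|\le C|Z(Q)-Z(Q')|\qquad(Q,Q'\in\mathcal P),\tag{3.1}$$

$$\Pi\{\gamma\le t\}\le Ct^{k+1}\qquad(t>0).\tag{3.2}$$

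*Then, for $n\geq2$ and $\varepsilon>0$, the sample mean $t_n=T(\hat Q_n)$ satisfies*

$$\int p_n(Q,\varepsilon)\,\Pi(dQ)\le C(\varepsilon\sqrt n)^{-(k+1)},\qquad\int r_n\,d\Pi\le Ce_n.\tag{3.3}$$

PROOF. By Hoeffding's inequality, each moment of $\xi_n=\sqrt n\,|Z(\hat Q_n)-Z(Q)|$ is bounded uniformly in $Q$ and $n$. Therefore

$$p_n\le C\min\{1,(\varepsilon\sqrt n\,\gamma)^{-(k+2)}\},\qquad r_n\le C\min\{1,(\sqrt n\,\gamma)^{-2}\}.$$

Under (3.2), the integral of $\min\{1,(s/\gamma)^q\}$ is at most $Cs^{k+1}$ if $q>k+1$. It is at most $Cs^q(1+\log^+(1/s))$ if $q=k+1$, and at most $Cs^q$ if $q<k+1$. This gives (3.3). $\square$

We now construct the means. The idea is to represent $Q$ by weights on finitely many points, to keep only the $k+1$ largest weights, and to average the corresponding points. Topology does not obstruct averaging so few.

Let $\delta=\tau/16$. Choose $y_1,\dots,y_J\in M$, with $J\geq k+2$, and a continuous partition of unity with $\varphi_i$ supported within $\delta$ of $y_i$. Put $w_i(Q)=\int\varphi_i\,dQ$. Let $K$ be the $k$-skeleton of the probability simplex in $\mathbb R^J$, consisting of the vectors with at most $k+1$ nonzero coordinates.

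Call a face of $K$ *small* if the points $y_i$ indexed by its vertices are pairwise within $4\delta$. On small faces define $g(w)=P(\sum w_iy_i)$. Since $M$ is connected and $\pi_i(M)=0$ for $1\le i<k$, this map extends continuously to $K$, one skeleton at a time. Approximating the extension by a polynomial map and composing with $P$, we obtain a Lipschitz map $g:K\to M$ such that

$$|g(w)-y_i|\le9\delta\quad\text{if }w\text{ lies in a small face with vertex }i.\tag{3.4}$$

Fix $a\in[1,2]^J$. Put $v_i=a_iw_i(Q)$, order these numbers as $v_{(1)}\geq\dots\geq v_{(J)}$, and define

$$\gamma_a(Q)=v_{(1)}-v_{(k+2)},\qquad R_a(Q)=\Big(\frac{(v_i-v_{(k+2)})_+}{\sum_l(v_l-v_{(k+2)})_+}\Big)_{i=1}^J\in K.$$

If $\gamma_a(Q)=0$, let $R_a(Q)$ be the vertex of the first index at which $v_i$ is maximal. The numerators are Lipschitz in $w$ and the denominator is at least $\gamma_a$. Hence

$$\gamma_a(Q)\,|R_a(Q)-R_a(Q')|\le C|w(Q)-w(Q')|\qquad(Q,Q'\in\mathcal P).\tag{3.5}$$

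LEMMA 3.2. *There is $\sigma>0$ such that $V(Q)\le2\sigma$ implies $|g(R_a(Q))-m(Q)|\le\tau$ for all $a$.*

PROOF. Choose $x\in M$ with $|x-m(Q)|^2\le2\sigma$, so that $\int|y-x|^2Q(dy)\le4\sigma$. Call $i$ *near* if $|y_i-x|\le2\delta$, and *far* otherwise. By Markov's inequality the far $v_i$ sum to at most $\beta=8\sigma/\delta^2$. Take $\sigma$ so small that $\beta\le1/(2J)$. Since $v_{(1)}\geq1/J$, every maximal index is near.

If $v_{(k+2)}\geq\beta$, the far coordinates of $R_a(Q)$ vanish. Otherwise $\gamma_a\geq1/(2J)$, and these coordinates sum to at most $2J\beta$. Moving this mass to a maximal index shows that $R_a(Q)$ is within $4J\beta$ of a small face all of whose vertices are near. By (3.4),

$$|g(R_a(Q))-m(Q)|\le11\delta+4J\beta\,\mathrm{Lip}(g)+\sqrt{2\sigma},$$

which is at most $\tau$ for small $\sigma$. $\square$

Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,\sigma]$ and to $0$ on $[2\sigma,\infty)$. Define

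$$T_a(Q)=P\big(\chi(V(Q))\,m(Q)+\{1-\chi(V(Q))\}\,g(R_a(Q))\big).\tag{3.6}$$

By Lemma 3.2 the argument of $P$ is always within $\tau$ of $M$. When $V(Q)\le\sigma$, $T_a(Q)$ is the extrinsic mean, so $T_a$ is a mean. Since $\gamma_a\le2$, (3.5) gives (3.1), uniformly in $a$, with $\gamma=\gamma_a$ and $Z=(w,m,\int|y|^2dQ)$.

THEOREM 3.1 (Attainment of the lower bound). *Let $t_n=T_a(\hat Q_n)$.*

(a) *For every prior $\Pi$ and Lebesgue almost every $a$, the mean $T_a$ satisfies* (3.3).

(b) *If $a$ is uniform on $[1,2]^J$ and independent of the sample, then*

$$\sup_QE_a\,p_n(Q,\varepsilon)\le C(\varepsilon\sqrt n)^{-(k+1)},\qquad\sup_QE_a\,r_n(Q)\le Ce_n.$$

PROOF. Suppose $\gamma_a(Q)\le t\le1/(2J)$. Then there are distinct indices $i_0,\dots,i_{k+1}$ for which the $v_{i_l}$ are at least $1/(2J)$ and within $t$ of one another. Consequently the two vectors

$$\big(\log(w_{i_l}/w_{i_0})\big)_{l=1}^{k+1},\qquad\big(\log(a_{i_0}/a_{i_l})\big)_{l=1}^{k+1}\tag{3.7}$$

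differ by at most $2Jt$ in each coordinate. There are finitely many choices of indices. For uniform $a$, the second vector has a bounded density on $\mathbb R^{k+1}$. So for each fixed $Q$ the probability that $\gamma_a(Q)\le t$ is at most $Ct^{k+1}$, with $C$ independent of $Q$. The proof of Lemma 3.1, averaging over $a$ instead of $Q$, gives (b).

For (a), consider the law under $\Pi$ of the first vector in (3.7), on the event that the weights involved are positive. This is a finite measure on $\mathbb R^{k+1}$, so its maximal function is finite almost everywhere. For almost every $a$ it is therefore finite at the second vector, for each choice of indices. This is (3.2). $\square$

A *randomized mean* is a jointly measurable family of means indexed by a random seed. The seed is independent of the sample, its law does not depend on $n$, and the estimator may use it. Risks are averaged over the seed.

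COROLLARY 3.1. *The best possible order of the worst-case mean squared error of a randomized mean is $e_n$. In particular, error $O(1/n)$ uniformly over all distributions is attainable if and only if $M$ is simply connected.*

PROOF. Theorem 3.1(b) gives the upper bound. Fix a rich prior. For each value of the seed, Theorem 2.1 gives $\liminf e_n^{-1}\int r_n\,d\Pi>0$. By Fatou's lemma the same holds after averaging over the seed. The supremum over $Q$ is at least the average under $\Pi$. $\square$

COROLLARY 3.2 (Confidence balls). *Assume* (3.1) *and* (3.2), *with $\gamma$ a Lipschitz function of $Z$. For $0<\alpha<1$ there is $C_\alpha$ such that the ball with center $T(\hat Q_n)$ and radius*

$$C_\alpha/(\sqrt n\,\gamma(\hat Q_n))$$

*has coverage at least $1-\alpha$ for every $Q$ and every $n$. For fixed $\varepsilon>0$, the probability that its radius exceeds $\varepsilon$, averaged over $\Pi$, is $O(n^{-(k+1)/2})$.*

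PROOF. Coverage follows from (3.1), with $\hat Q_n$ as its first argument, and Chebyshev's inequality for $\xi_n$. If the radius exceeds $\varepsilon$, then $\gamma(Q)\le C(1+\xi_n)/\sqrt n$. This has probability at most $C\min\{1,(\sqrt n\,\gamma(Q))^{-(k+2)}\}$, which we integrate as in Lemma 3.1. $\square$

The corollary applies to $T_a$ and to the means of Theorem 5.1. By Remark 2.1 its rate cannot be improved when $\Pi$ is rich, $\alpha<1/4$ and $\varepsilon$ is small.

**4. The risk of estimating an intrinsic mean.** A single disconnected mean set forces a much slower rate than that of Theorem 2.1.

PROPOSITION 4.1. *Let $T$ be a Fréchet mean for a loss $\rho$, and suppose $\mathcal C(Q_*)$ is disconnected for some $Q_*$. There is $\varepsilon>0$ such that, for every rich prior $\Pi$ and every neighborhood $\mathcal O$ of $Q_*$, there is $c>0$ with*

$$\Pi(B_n(\varepsilon)\cap\mathcal O)\geq cn^{-1/2}$$

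*for all $n$ and all estimators.*

PROOF. Write $\mathcal C(Q_*)=K_0\cup K_1$, where $K_0,K_1$ are nonempty compact sets at distance $5\varepsilon>0$. Let $U_0,U_1$ be their open $\varepsilon$-neighborhoods. Choose $z_i\in K_i$ and set

$$D_\theta=(1-s)Q_*+s\{(1-\theta)\delta_{z_0}+\theta\delta_{z_1}\},\qquad0\le\theta\le1.$$

For $s>0$ we have $\mathcal C(D_0)=\{z_0\}$ and $\mathcal C(D_1)=\{z_1\}$. By upper semicontinuity we can choose $s$, and then $\eta$ and $b_0$, so that the following holds. Every $Q$ within $\eta$ of some $D_\theta$ lies in $\mathcal O$ and has $T(Q)\in U_0\cup U_1$. Moreover, $T(Q)\in U_0$ if $\theta\le b_0$, and $T(Q)\in U_1$ if $\theta\geq1-b_0$.

Take the family of Definition 2.2 and fix $\omega$. Divide $[0,1]$ into equal intervals whose length lies between $h/2$ and $h=\min\{b_0,1/(8L\sqrt n)\}$. Suppose each interval contains a $\theta$ with $Q_\theta\notin B_n(\varepsilon)$. By Lemma 2.1(a), the values of $T$ at consecutive such points differ by at most $2\varepsilon$. They cannot then pass from $U_0$ to $U_1$, since these sets are at least $3\varepsilon$ apart. So some whole interval is mapped into $B_n(\varepsilon)\cap\mathcal O$, and (R3) completes the proof. $\square$

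LEMMA 4.1. *If $F_Q$ has a strict local minimum at $z$ that is not global, then $(1-t)Q+t\delta_z$ has a disconnected mean set for some $t\in(0,1)$.*

PROOF. Let $U$ be an open neighborhood of $z$ with $F_Q>F_Q(z)$ on $U\setminus\{z\}$. The same inequality holds for $F^t=(1-t)F_Q+t\rho(\cdot,z)$, for all $t\in[0,1]$. The continuous function $t\mapsto\min_{M\setminus U}F^t-F^t(z)$ is negative at $0$ and positive at $1$. At a zero of this function, the mean set consists of $z$ and a nonempty subset of $M\setminus U$. $\square$

THEOREM 4.1 (The intrinsic mean is never optimal). *Let $T$ be an intrinsic mean on any closed Riemannian manifold, and let $\sigma>0$. There is $\varepsilon>0$ such that, for every rich prior $\Pi$, there is $c>0$ with*

$$\Pi\{Q\in B_n(\varepsilon):V(Q)<\sigma\}\geq cn^{-1/2},\qquad\int_{\{V<\sigma\}}r_n\,d\Pi\geq cn^{-1/2}$$

*for all $n$ and all estimators.*

PROOF. Let $\rho=\rho_g^2$. By Proposition 4.1 it suffices to find $Q_*$ with $V(Q_*)<\sigma$ and a disconnected mean set. The second bound then follows from Markov's inequality.

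*Step 1. A concentrated distribution with two means.* Fix $y_0\in M$ and let $q$ be a farthest point from $y_0$. At least two minimizing geodesics join $q$ to $y_0$, since otherwise $\rho(\cdot,y_0)$ would have a nonzero gradient at $q$. Let $v_1\neq v_2$ be their initial velocities, with $\mathrm{Exp}_qv_i=y_0$.

The squared distance is uniformly semiconcave [7]: if $y=\mathrm{Exp}_qv$ with $|v|=\rho_g(q,y)$, and $|w|\le1$, then

$$\rho(\mathrm{Exp}_qw,y)\le\rho(q,y)-2\langle v,w\rangle+C|w|^2.$$

It follows that

$$F_Q(\mathrm{Exp}_qw)+F_Q(\mathrm{Exp}_q(-w))-2F_Q(q)\le-2Q\{y_0\}\langle v_1-v_2,w\rangle+2C|w|^2.$$

Taking $w$ to be a small positive multiple of $v_1-v_2$ shows that $q\notin\mathcal C(Q)$ whenever $Q\{y_0\}>0$. This observation is due to Le and Barden [22].

For $p\in M$ let $Q^p=(1-2s)\delta_p+s\delta_{y_0}+s\,\mathrm{vol}$. As $s\to0$, the set $\mathcal C(Q^p)$ approaches $p$ uniformly. Fix a small $s>0$, and suppose every $\mathcal C(Q^p)$ were a single point. Then $p\mapsto\mathcal C(Q^p)$ would be continuous and homotopic to the identity. It would have degree one modulo two and so be onto, yet it omits $q$. Hence some $Q_0=Q^p$ has two distinct intrinsic means $z$ and $x$, both close to $p$.

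*Step 2. A perturbation that is flat at $z$.* Let $\Omega$ be the complement of the cut locus of $z$. For $\nu\in C_c(\Omega)$ the function

$$G_\nu=\int\rho(\cdot,y)\,\nu(y)\,\mathrm{vol}(dy)$$

is smooth near $z$. We claim that for some $\nu$ all first and second derivatives of $G_\nu$ vanish at $z$, while $G_\nu(x)<G_\nu(z)$.

Suppose not. Then the linear functional $\nu\mapsto G_\nu(x)-G_\nu(z)$ vanishes on the common kernel of these finitely many derivatives, and so is a linear combination of them. Thus, on $\Omega$, the function $\rho(x,\cdot)-\rho(z,\cdot)$ is a linear combination of the functions $\partial_i\rho(z,\cdot)$ and $\partial_i\partial_l\rho(z,\cdot)$, with derivatives taken in the first variable. In particular $\rho(x,\cdot)$ is smooth on $\Omega$.

Extend a minimizing geodesic from $x$ to $z$ up to the cut point $y$ of $x$. Either $y=z$, or $z$ is an interior point of a minimizing geodesic from $y$. Since the cut relation is symmetric, $y\in\Omega$ in both cases. So $\rho_g(x,\cdot)$ is smooth near $y$, with unit gradient. Following this gradient from $y$ prolongs the geodesic as a minimizing curve from $x$. This contradicts the definition of $y$ and proves the claim.

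*Step 3. A disconnected mean set.* For large $\lambda$, the function $G=\rho(\cdot,z)+\lambda G_\nu$ has a nondegenerate local minimum at $z$, and $G(x)<G(z)$. Because $Q_0\geq s\,\mathrm{vol}$, the measure

$$Q_0+t(\delta_z+\lambda\nu\,\mathrm{vol})$$

is positive for small $t>0$. Let $Q_1$ be its normalization. Then $F_{Q_1}$ is a positive multiple of $F_{Q_0}+tG$. Since $z$ and $x$ both minimize $F_{Q_0}$, this function has a strict local minimum at $z$ and a smaller value at $x$.

By Lemma 4.1, some mixture $Q_*$ of $Q_1$ and $\delta_z$ has a disconnected mean set. If $s$ and then $t$ are small, both measures are close to $\delta_p$, and so $V(Q_*)<\sigma$. $\square$

REMARK 4.1. For small $\sigma$, the extrinsic sample mean has $r_n(Q)\le C/n$ uniformly on $\{V<\sigma\}$, because $P$ is Lipschitz near $M$. The two means are therefore not statistically interchangeable, even for distributions of small variance. There is no conflict with the results for distributions *supported* in a small ball [2, 5]. The distributions in Theorem 4.1 put a little mass far away, and $\varepsilon$ depends on $\sigma$.

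**5. Optimality and uniqueness of extrinsic means on directional, axial and planar shape spaces.** Let $M$ be either the sphere $S^d$, with the inclusion $j$, or the Grassmannian of $p$-planes in $\mathbb R^q$ or $\mathbb C^q$, $1\le p<q$. In the latter case $j(x)$ is the orthogonal projector onto $x$ minus $(p/q)I$. For $p=1$ this is the Veronese–Whitney embedding of [5], translated.

One has $k=d$ for the sphere, $k=1$ for real Grassmannians and $k=2$ for complex ones. The affine hull $\mathcal E$ of $j(M)$ is $\mathbb R^{d+1}$, or the space of traceless symmetric or Hermitian matrices. We identify $M$ with $j(M)$ and put $N=\dim\mathcal E$.

THEOREM 5.1 (Optimality of the classical extrinsic means). *Let $T$ be the extrinsic mean for $j$. Let $\Pi$ be either*

(a) *a Dirichlet process with base measure $\Lambda\ll\mathrm{vol}$ and $\Lambda(M)>N$, or*

(b) *a logistic Gaussian prior whose Cameron–Martin space contains the coordinates of $j$.*

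*Then the extrinsic sample mean satisfies* (3.3).

PROOF. For $Y\in\mathcal E$ let $\gamma(Y)=|Y|$ in the case of the sphere. In the other cases let $\gamma(Y)=\lambda_p-\lambda_{p+1}$, where $\lambda_1\geq\dots\geq\lambda_q$ are the eigenvalues of $Y$.

Since $|j|$ is constant, $\mu=T(Q)$ maximizes $\langle m,\cdot\rangle$ over $M$, where $m=m(Q)$. For all $x\in M$,

$$\langle m,\mu-x\rangle\geq\tfrac12\gamma(m)|\mu-x|^2.\tag{5.1}$$

On the sphere this is an identity. For the Grassmannian, let $A$ and $B$ be the projectors corresponding to $\mu$ and $x$. Then $A$ commutes with $m$, and

$$\mathrm{tr}\,m(A-B)\geq\lambda_p\,\mathrm{tr}\,A(I-B)-\lambda_{p+1}\,\mathrm{tr}\,(I-A)B.$$

Both traces on the right equal $|A-B|^2/2$, which proves (5.1). Now take $x=T(Q')$, for which $\langle m(Q'),\mu-x\rangle\le0$. We obtain

$$\gamma(m(Q))\,|T(Q)-T(Q')|\le2|m(Q)-m(Q')|,$$

which is (3.1).

Next, for each $R$,

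$$\mathrm{Leb}\{Y\in\mathcal E:|Y|\le R,\ \gamma(Y)\le t\}\le C_Rt^{k+1}.\tag{5.2}$$

This is clear for the sphere. For matrices it follows from Weyl's integration formula, whose Jacobian is $\prod_{i<l}|\lambda_i-\lambda_l|^k$. It remains to deduce (3.2).

(a) Write $Q=\Gamma/S$, where $\Gamma$ is the gamma random measure with shape $\Lambda$. The total mass $S=\Gamma(M)$ is independent of $Q$. The vector $Y=\int j\,d\Gamma=S\,m(Q)$ satisfies

$$|Ee^{i\langle\xi,Y\rangle}|=\exp\Big(-\frac12\int\log(1+\langle\xi,j\rangle^2)\,d\Lambda\Big).$$

For each unit vector $v\in\mathcal E$, the function $\langle v,j\rangle$ is real analytic and not identically zero, so its zero set is $\Lambda$-null. Fix $N'$ with $N<N'<\Lambda(M)$. By compactness of the unit sphere, there is $\delta>0$ with $\Lambda\{|\langle v,j\rangle|>\delta\}\geq N'$ for all $v$. The characteristic function is thus $O(|\xi|^{-N'})$, and $Y$ has a bounded density. By independence, homogeneity of $\gamma$ and (5.2),

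$$\Pi\{\gamma(m(Q))\le t\}\,\Pr(1\le S\le2)\le\Pr(|Y|\le2\max|j|,\ \gamma(Y)\le2t)\le Ct^{k+1}.$$

(b) Write $\zeta=\langle\xi,j\rangle+\zeta_1$, where $\xi$ is a nondegenerate Gaussian vector in $\mathcal E$, independent of $\zeta_1$. Given $\zeta_1$, the map $\xi\mapsto m(Q[\zeta])$ is the mean value parametrization of an exponential family. It is injective, with Jacobian matrix

$$\mathrm{Cov}_{Q[\zeta]}(j)\succeq e^{-2\|\zeta\|_\infty}\mathrm{Cov}_{\mathrm{vol}}(j)\succ0.$$

The conditional density of $m(Q)$ is therefore at most

$$C\sup_\xi\exp(-c|\xi|^2+C|\xi|+2N\|\zeta_1\|_\infty).$$

This bound has finite expectation by Fernique's theorem. So $m(Q)$ has a bounded density, and (5.2) gives (3.2). $\square$

Invariance and a risk of smaller order than $n^{-1/2}$ single out these means.

THEOREM 5.2 (Uniqueness). *Let a compact Lie group act transitively by isometries on a closed manifold $M$, and let $T$ be a Fréchet mean for an invariant loss $\rho$. Suppose that $\int r_n\,d\Pi=o(n^{-1/2})$ for some rich prior and some sequence of estimators.*

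(a) *The functions $\rho(\cdot,y)$, $y\in M$, span modulo constants a space of dimension at most $d(d+3)/2$.*

(b) *If $M$ is $S^d$ or $\mathbb RP^d$ with the group $O(d+1)$, or $\mathbb CP^d$ with the group $U(d+1)$, then*

$$\rho(x,y)=A+B|j(x)-j(y)|^2$$

*for constants $A$ and $B>0$. Thus $T$ is the extrinsic mean of Theorem* 5.1.

PROOF. By Proposition 4.1 and (2.1), all mean sets are connected. By invariance, $F_{\mathrm{vol}}$ is constant.

(a) Let $\mathcal V$ be spanned by the constants and the functions $\int\rho(\cdot,y)h(y)\,\mathrm{vol}(dy)$, $h\in C^\infty(M)$. By invariance of $\rho$, this is an invariant space of smooth functions. Taking $Q\propto(1+th)\mathrm{vol}$ with small $t>0$ shows that every member of $\mathcal V$ is a Fréchet function, up to a positive factor and an additive constant. By Lemma 4.1, every strict local minimum of a member of $\mathcal V$ is global.

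The uniform closure of $\mathcal V$ contains each $\rho(\cdot,y)$, so $\mathcal V$ separates points. The common kernel of the differentials of its members is an invariant subbundle of $TM$. This subbundle is zero, since otherwise all members would be constant along some nonconstant curve. Hence suitable $F_1,\dots,F_d\in\mathcal V$ are coordinates on a neighborhood of a closed ball about a given point $y$.

Choose $F\in\mathcal V$ so close to $\rho(\cdot,y)$ that $F(y)$ is less than the minimum of $F$ on the boundary of this ball. By Sard's theorem, some small perturbation $F_0=F+\sum c_iF_i$ has a nondegenerate local minimum at a point $z$ of the ball.

There are $d(d+3)/2$ derivatives of orders one and two at $z$. If the dimension of $\mathcal V$ modulo constants were larger, they would all vanish for some nonconstant $G\in\mathcal V$. For $\lambda$ of suitable sign and large modulus, $z$ would then be a strict local minimum of $F_0+\lambda G$ that is not global. So the dimension is at most $d(d+3)/2$. In particular $\mathcal V$ is closed and contains each $\rho(\cdot,y)$.

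(b) Let $E_0,E_1,\dots$ be the eigenspaces of the Laplacian, in increasing order. They are absolutely irreducible and pairwise inequivalent, so the integral operator with kernel $\rho$ acts on $E_l$ as a real scalar $c_l$. In terms of unit representatives, $E_l$ contains the function

$$h_l=\begin{cases}\mathrm{Re}\,(x_1+ix_2)^l&\text{on }S^d,\\ \mathrm{Re}\,(x_1+ix_2)^{2l}&\text{on }\mathbb RP^d,\\ \mathrm{Re}\,(z_1\bar z_2)^l&\text{on }\mathbb CP^d.\end{cases}$$

In each case $h_l$ has exactly $l$ maximizers on $M$. Suppose $c_l\neq0$ for some $l\geq2$, and take $Q=(1+th_l)\mathrm{vol}$ with $|t|$ small and $tc_l<0$. Then $F_Q=c_0+tc_lh_l$, so the mean set consists of $l$ points and is disconnected. Hence $c_l=0$ for all $l\geq2$.

The space $E_1$ is spanned by the coordinates of $j$, and its reproducing kernel is a multiple of $\langle j(x),j(y)\rangle$. Since $|j|$ is constant, $\rho$ has the stated form. The definition of a loss forces $B>0$. $\square$

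REMARK 5.1. In part (a), take the coordinates of $j$ to be an orthonormal basis of the members of $\mathcal V$ with integral zero. Then $j$ is an equivariant embedding into a sphere, and $\rho(x,y)=c(y)-\langle j(x),j'(y)\rangle$ for some map $j'$. Thus $T(Q)$ is a nearest point of $j(M)$ to the Euclidean mean $\int j'\,dQ$. In this sense, an invariant Fréchet mean on any compact homogeneous space can improve on $n^{-1/2}$ only if it is extrinsic.

**6. Applications.** Theorems 2.1 and 3.1 give the following optimal orders for every rich prior. By Theorem 4.1, both risks of the intrinsic mean are at least of order $n^{-1/2}$ in every row.

| Data | $M$ | $k$ | Probability of an error above a small $\varepsilon$ | Mean squared error |
|---|---|---|---|---|
| Angles, axes, rotations | $S^1$, $\mathbb RP^d$, $SO(3)$ | $1$ | $n^{-1}$ | $(\log n)/n$ |
| Projective shapes | products of $\mathbb RP^d$ | $1$ | $n^{-1}$ | $(\log n)/n$ |
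| Planar shapes | $\mathbb CP^d$ | $2$ | $n^{-3/2}$ | $1/n$ |
| Directions | $S^d$, $d\geq2$ | $d$ | $n^{-(d+1)/2}$ | $1/n$ |
| Shapes of tetrads | $\Sigma_3^4\cong S^5$ | $5$ | $n^{-3}$ | $1/n$ |

APPLICATION 1. Consider directions on $S^2$ or planar shapes, with a rich prior as in Theorem 5.1. Suppose the mean is to be located within a small $\varepsilon$, with probability at least $3/4$, for all populations outside a set of prior probability $\delta$. The directional mean and the full Procrustes mean require a sample size of order $\delta^{-2/3}$, and no mean requires a smaller order. The intrinsic mean requires at least order $\delta^{-2}$, whatever the estimator. So does the Fréchet mean of every invariant loss other than those in Theorem 5.2(b). This includes the geodesic median and the means defined by equivariant embeddings whose distance is not proportional to the standard one.

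APPLICATION 2. The space $\Sigma_3^4$ is a topological five-sphere [20]. In the glaucoma study of [5] it is given a smooth structure and a specially chosen Riemannian metric, and intrinsic means are compared. Theorem 4.1 shows that no choice of smooth metric brings the average risk below order $n^{-1/2}$. The means (3.6) have mean squared error of order $1/n$ and probability of gross error of order $n^{-3}$.

REMARK 6.1. These results compare how well different means can be estimated. They do not say which mean best describes a particular population, and they leave limit theorems for a fixed distribution unaffected. We have not determined the constants, nor proved an upper bound of order $n^{-1/2}$ for the intrinsic mean. The means (3.6) need not be equivariant. Whether every closed Riemannian manifold has an optimal mean that is also equivariant under isometries remains open.
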